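\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\newcommand{\be}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\DeclareMathOperator{\Ent}{Ent}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Exact Moment Thresholds in Gaussian Volterra Volatility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

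\begin{document}

\begin{abstract}
For negative correlation $\rho$ and completely positive kernels, Bourdon and Jeannin showed that the Volterra--Bergomi price has finite moments of every positive order below $p_\rho=(1-\rho^2)^{-1}$. We determine the critical exponent with no structural hypothesis on the kernel: it is given by a deterministic variational formula. In the lognormal model, it equals $p_\rho$ at all maturities if and only if the kernel stays non-negative under every linear mean reversion. For the fractional kernel with Hurst index $H\in(\frac12,1)$ and $p>0$, we prove that $\E[S_T^p]<\infty$ if and only if $p\le(1-\rho^2\sin^2(\pi H))^{-1}$. For $H\ge1$, every moment of order $p>1$ is infinite. This completes the classification over all $H>0$. Finally, for non-increasing completely positive kernels, the moment of order $p_\rho$ passes from finite to infinite at a logarithmic singularity of the kernel, and we find the sharp constant.
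\end{abstract}
\maketitle

\section{Introduction and Main Results}

In a Gaussian Volterra volatility model, the volatility is a function of a moving average of Brownian increments. The best-known example is the rough Bergomi model of Bayer, Friz and Gatheral \cite{BFG}, where the function is exponential and the kernel is fractional with Hurst index $H<\frac12$. Fractional models with $H>\frac12$ go back to Comte and Renault \cite{CR}. The range of finite moments of the price determines the wings of the implied volatility, by Lee's formula \cite{Lee}, and decides whether Monte Carlo estimators have finite variance.

\medskip

For Markovian lognormal volatility and correlation $\rho<0$, the moment threshold is $p_\rho:=(1-\rho^2)^{-1}$, with $p_{-1}:=\infty$; see Jourdain \cite{Jou} and Lions and Musiela \cite{LM}. Gassiat \cite{Gas} proved explosion above $p_\rho$ for fractional kernels of every index $H>0$ and asked for a converse. Gulisashvili \cite{Gul} independently obtained explosion results for more general kernels. Bourdon and Jeannin \cite[Theorem~1]{BJ} proved finiteness below $p_\rho$ for completely positive kernels, a class that contains the fractional kernel only when $H\le\frac12$. They also decided the case $p=p_\rho$ for constant, multi-exponential and rough fractional kernels \cite[Theorem~2]{BJ}. Related work treats signature models \cite{AGS} and the martingale property of general Volterra models \cite{GJJ}. To our knowledge, the threshold for $H>\frac12$ was not known, nor was the class of kernels for which it equals $p_\rho$. We settle both questions.

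\medskip

Several ingredients come from earlier work. The control representation of Bou\'e and Dupuis \cite{BD} was applied to these moments in \cite{Gas}, and bounding such a representation path by path is familiar from Barashkov and Gubinelli \cite{BG}. From \cite{BJ} we take the use of Borell's inequality and of a Volterra chain rule, and the observation that an It\^o correction drives the explosion at $p_\rho$. The chain rule fails for $H>\frac12$. We replace it by a convexity inequality for the \emph{anticipating} fractional derivative. This derivative differs from the causal one by a rotation involving the Hilbert transform, and the angle of the rotation produces the factor $\sin(\pi H)$.

\subsection{General model and variational formula}

Let $\bB$ be a Brownian motion in $\R^d$, let $\be\in\R^d$ be a unit vector, and let $T>0$. We normalize $S_0=1$ and consider
\begin{equation}\label{eq:model}
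\forall t\in[0,T],\quad
S_t=1+\int_0^tS_y\,\sigma(y,Y_y)\,\be\cdot\mathrm d\bB_y,
\quad
Y_t=\int_0^t\bK(t,y)\dd\bB_y\in\R^n .
\end{equation}
A deterministic initial curve can be absorbed into $\sigma$.

\begin{assumption}\label{ass:general}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The matrix kernel $\bK$ is measurable, $\bK(t,\cdot)\in L^2(0,t)$ for every $t$, and $Y$ has a continuous version.
\item The map $\sigma:[0,T]\times\R^n\to\R$ is continuous. For every $\varepsilon>0$, there are $\eta>0$ and $C<\infty$ such that, for all $t,x$ and all $|z|\le\eta$,
\begin{equation}\label{eq:tame}
|\sigma(t,x+z)-\sigma(t,x)|\le\varepsilon|\sigma(t,x)|+C .
\end{equation}
\end{enumerate}
\end{assumption}

No sign, monotonicity or convolution structure is required. The assumption covers multi-factor Bergomi models and all the Gaussian models of \cite{BJ}, including Stein--Stein and quintic volatility.

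We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,T)$. For a path $x$, let $\sigma[x](t):=\sigma(t,x_t)$. For $h\in L^2(0,T;\R^d)$, the path $\bK h(t):=\int_0^t\bK(t,y)h_y\dd y$ lies in the Cameron--Martin space of $Y$, so it is continuous. We set
\[
Q_p(\varsigma,u):=p\langle\varsigma,\be\cdot u\rangle-\frac p2\|\varsigma\|^2-\frac12\|u\|^2,
\quad
J_p(h):=Q_p(\sigma[\bK h],h),
\]
and $p^*(T):=\sup\{p>0:\E[S_T^p]<\infty\}$.

\begin{theorem}\label{thm:variational}
Under Assumption \ref{ass:general},
\[
p^*(T)=\sup\Bigl\{p>0:\ \sup_{h\in L^2(0,T;\R^d)}J_p(h)<\infty\Bigr\}.
\]
\end{theorem}

\subsection{Bergomi model and moment thresholds}

Our other results concern the one-factor model
\begin{equation}\label{eq:onefactor}
\frac{\mathrm dS_t}{S_t}=\sigma(t,Y_t)\bigl(\rho\dd B_t+\sqrt{1-\rho^2}\dd B_t^\perp\bigr),
\quad
Y_t=\nu\int_0^tK(t-y)\dd B_y,
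\end{equation}
where $B,B^\perp$ are independent, $\nu>0$ and $\rho\in[-1,0)$. We call $\sigma$ \emph{lognormal} if $\sigma(t,x)=m(t)e^x$ with $m\in C^1([0,T];(0,\infty))$. Convolution on the half-line is denoted by $*$.

\begin{assumption}\label{ass:kernel}
For some $T_0\in(0,\infty]$, the kernel $K$ belongs to $L^2_{\rm loc}([0,T_0))$ and does not vanish a.e.\ on any interval $(0,\varepsilon)$. The process $K*\mathrm dB$ has a continuous version on $[0,T_0)$.
\end{assumption}

In the lognormal model, the kernel acts on the threshold only by rescaling the correlation.

\begin{proposition}\label{prop:theta}
Under Assumption \ref{ass:kernel}, there is a non-increasing function $\theta_K:(0,T_0)\to[0,1]$, depending only on $K$, such that, for lognormal $\sigma$ and at every continuity point $T$ of $\theta_K$,
\[
p^*(T)=\frac1{1-\rho^2\theta_K(T)} .
\]
\end{proposition}

For $\lambda>0$, let $K_\lambda\in L^2_{\rm loc}([0,T_0))$ be the solution of $K_\lambda+\lambda K*K_\lambda=K$. It is the kernel of the mean-reverting equation $X=K*(\mathrm dB-\lambda X\dd t)$. We call $K$ \emph{completely positive} on $[0,T]$ if
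\begin{equation}\label{eq:cp}
\cR*K=1\ \text{ on }(0,T],\quad\cR(\mathrm dt)=r_0\delta_0(\mathrm dt)+r(t)\dd t,
\end{equation}
where $r_0\ge0$ and $r\in L^1(0,T)$ is non-negative and non-increasing. This is the structural hypothesis of \cite{BJ}. By Cl\'ement and Nohel \cite[Theorem~2.2]{CN}, it implies $K\ge0$ and $K_\lambda\ge0$ on $(0,T)$ for every $\lambda>0$.

\begin{assumption}\label{ass:monotone}
The map $\sigma$ satisfies Assumption \ref{ass:general}(ii). There are $m\in C^1([0,T];(0,\infty))$ and a continuous non-decreasing $s:\R\to\R$ such that, for every $\delta>0$ and some $C_\delta<\infty$,
\[
\forall(t,x),\quad|\sigma(t,x)-m(t)s(x)|\le\delta|s(x)|+C_\delta,
\quad xs(x)\le\delta s(x)^2+C_\delta .
\]
\end{assumption}

Lognormal and quintic responses satisfy this assumption. The next theorem identifies the kernels for which the classical threshold holds.

\begin{theorem}\label{thm:criterion}
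Suppose that Assumption \ref{ass:kernel} holds, and let $T<T_0$.
\begin{enumerate}[label=(\roman*)]
\item If $K_\lambda\ge0$ a.e.\ on $(0,T_0)$ for every $\lambda>0$, then $p^*(T)\ge p_\rho$ under Assumption \ref{ass:monotone}. Equality holds for lognormal $\sigma$.
\item If some $K_\lambda$ is negative on a subset of $(0,T)$ of positive measure, then $p^*(T)<p_\rho$ for lognormal $\sigma$.
\end{enumerate}
Thus the lognormal model has threshold $p_\rho$ at every maturity $T<T_0$ if and only if $K_\lambda\ge0$ a.e.\ on $(0,T_0)$ for every $\lambda>0$.
\end{theorem}

\begin{remark}
The proof of (i) also recovers \cite[Theorem~1]{BJ} in full; see Remark \ref{rem:BJ}. The condition in (i) is weaker than complete positivity. It is preserved under multiplication by $e^{ct}$, whereas the kernel $e^{ct}$ has $\cR=\delta_0-c\dd t$. On the other hand, it is not enough that $K$ be non-negative, non-increasing and convex. For $K(t)=(1-t)^+$, the kernel $K_\lambda$ agrees on $(0,1)$ with the inverse Laplace transform of $(z-1)/(z^2+\lambda z-\lambda)$. Hence $\lambda^2K_\lambda(t)\to-e^t$ there as $\lambda\to\infty$, and (ii) applies at every maturity.
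\end{remark}

Our main result gives all the finite positive moments for the fractional kernel
\[
K_H(t):=\frac{t^{H-\frac12}}{\Gamma(H+\frac12)}
\]
in the range of $H$ not covered by \cite{BJ}.

\begin{theorem}\label{thm:fractional}
Let $K=K_H$ with $H>\frac12$, let $\sigma$ be lognormal, and let $\rho\in[-1,0)$. For all $T>0$ and $p>0$,
\[
\E[S_T^p]<\infty
\quad\Longleftrightarrow\quad
p\le p_{\rho,H}:=
\begin{cases}
\dfrac1{1-\rho^2\sin^2(\pi H)},&\frac12<H<1,\\[3mm]
1,&H\ge1.
\end{cases}
\]
\end{theorem}

Here $S$ is a true martingale \cite{Gas}. For $\frac12<H<1$, Lee's formula therefore gives the upper limit $2(1-|\rho|\sin\pi H)/(1+|\rho|\sin\pi H)$ for the ratio of total implied variance to log-strike in the right wing.

The last theorem concerns the moment of order exactly $p_\rho$.

\begin{theorem}\label{thm:endpoint}
Let $\rho\in(-1,0)$ and let $\sigma$ be lognormal. Let $K\in L^2(0,T)$ be non-increasing and satisfy \eqref{eq:cp}, with $Y$ continuous. Set
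\[
\kappa:=\limsup_{t\downarrow0}\frac{K(t)}{\log(1/t)}\in[0,\infty].
\]
Then $\E[S_T^{p_\rho}]<\infty$ if $\nu^2\kappa<2r(T-)$, and $\E[S_T^{p_\rho}]=\infty$ if $\nu^2\kappa>2r(T-)$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The multi-exponential and rough cases of \cite[Theorem~2]{BJ} have $\kappa=0<r(T-)$ and $\kappa=\infty$, respectively. We do not decide the equality case. It includes $K\equiv1$, where the answer depends on $m$.
\item A singularity $K(0+)=\infty$ does not force explosion. The completely monotone kernel $K(t)=\int_1^\infty e^{-ty}y^{-1}\dd y$ has $\kappa=1$. Its resolvent $\cR$ has Laplace transform $1/\log(1+z)$, so $r$ decreases strictly from $\infty$ to $1$. If $\nu^2\le2$, the critical moment is finite at all maturities. If $\nu^2>2$, it is finite before, and infinite after, the time at which $r=\nu^2/2$.
\end{enumerate}
\end{remark}

\begin{table}[ht]
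\centering
\caption{Finite positive moments in the lognormal model with $K=K_H$ and $-1<\rho<0$.}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Hurst index&$\{p>0:\E[S_T^p]<\infty\}$&Reference\\\hline
$0<H<\frac12$&$(0,p_\rho)$&\cite{Gas,BJ}\\\hline
$H=\frac12$&$(0,p_\rho)$ or $(0,p_\rho]$, depending on $m$ and $\nu$&\cite{Jou,LM,BJ}\\\hline
$\frac12<H<1$&$(0,(1-\rho^2\sin^2(\pi H))^{-1}]$&Theorem \ref{thm:fractional}\\\hline
$H\ge1$&$(0,1]$&Theorem \ref{thm:fractional}\\\hline
\end{tabular}
\end{table}

\section{Reduction to Cameron--Martin paths: Proof of Theorem \ref{thm:variational}}

Constants $c,C\in(0,\infty)$ may change from line to line. We work on the canonical Wiener space and write $\Ent$ for entropy relative to Wiener measure. We use two results of F\"ollmer; see \cite{Leh} for proofs.
\begin{enumerate}[label=(F\arabic*)]
\item If $\Ent(\Q)<\infty$, there is a progressively measurable $u$ such that $\bB-\int_0^\cdot u$ is a $\Q$-Brownian motion and $\Ent(\Q)=\frac12\E^\Q\|u\|^2$.
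\item If $u$ is progressively measurable, the law of $\bB+\int_0^\cdot u$ has entropy at most $\frac12\E\|u\|^2$.
\end{enumerate}

An \emph{admissible pair} $(G,u)$ is defined on a filtered probability space carrying a Brownian motion $\widetilde\bB$. It consists of $G_t=\int_0^t\bK(t,y)\dd\widetilde\bB_y$ and a progressively measurable $u$ such that $\E\|u\|^2<\infty$ and $G+\bK u$ is bounded by a deterministic constant. We set $N(h):=\|h\|^2+\|\sigma[\bK h]\|^2$. The theorem follows from two lemmas, which we prove after it.

\begin{lemma}\label{lem:control}
For $p>0$, we have $\log\E[S_T^p]\le\sup\E\bigl[Q_p(\sigma[G+\bK u],u)\bigr]$, the supremum being over admissible pairs.
\end{lemma}

\begin{lemma}\label{lem:perturb}
For $p,\delta>0$, there are $\eta>0$ and $C$ such that, for all $h,f\in L^2$ and all continuous $g$ with $\|g\|_\infty\le\eta$, we have $|\sigma[\bK h+g]|\le2|\sigma[\bK h]|+C$ and
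\[
\bigl|Q_p(\sigma[\bK h+g],h-f)-J_p(h)\bigr|\le\delta N(h)+C(1+\|f\|^2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:variational}]
Fix $0<p<p'$ and $0<p_0<p\wedge1$. Then
\[
J_{p_0}(h)=-\frac{p_0}2\|\sigma[\bK h]\be-h\|^2-\frac{1-p_0}2\|h\|^2\le-cN(h).
\]
Since $J_p$ is affine in $p$, there are $\vartheta\in(0,1)$ and $c>0$ such that
\begin{equation}\label{eq:interp}
J_p\le\vartheta J_{p'}-cN .
\end{equation}
It is enough to prove the following two implications.

\medskip\noindent\textbf{Step 1: if $\sup J_{p'}<\infty$, then $\E[S_T^p]<\infty$.}
Take $\eta$ from Lemma \ref{lem:perturb} with $\delta=c$, and define
\[
\Theta(x):=\inf\{\|f\|:\|x-\bK f\|_\infty<\eta\}.
\]
This function is upper semicontinuous. A centred Gaussian measure on a separable Banach space charges every ball around the origin, so $\pi_\eta:=\Prob(\|Y\|_\infty<\eta)>0$. Borell's inequality \cite[Theorem~4.3]{Led} gives $\Prob(\Theta(Y)\le z)\ge\Phi(\Phi^{-1}(\pi_\eta)+z)$ for $z\ge0$, where $\Phi$ is the normal distribution function. Hence $\E[\Theta(Y)^2]<\infty$.

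Let $(G,u)$ be admissible. For a fixed sample, write $G=g+\bK f$ with $\|g\|_\infty<\eta$ and $\|f\|\le\Theta(G)+1$. Lemma \ref{lem:perturb} with $h=u+f$ and \eqref{eq:interp} give
\[
Q_p(\sigma[G+\bK u],u)\le C\bigl(1+\Theta(G)^2\bigr).
\]
This bound is pathwise, so $f$ need not be chosen adapted or measurable. Since $G$ has the law of $Y$, Lemma \ref{lem:control} gives the claim.

\medskip\noindent\textbf{Step 2: if $\E[S_T^{p'}]<\infty$, then $\sup J_p<\infty$.}
Let $h\in L^2$ and $\varsigma:=\sigma[Y+\bK h]$. The Cameron--Martin formula reads
\[
\E[S_T^{p'}]=\E\bigl[\exp\bigl(Q_{p'}(\varsigma,h)+M_T\bigr)\bigr],
\quad M_t:=\int_0^t(p'\varsigma\be-h)\cdot\mathrm d\bB .
\]
Given $\delta>0$, take $\eta$ from Lemma \ref{lem:perturb} for $p'$. Let $\tau$ be the first time at which $|Y|=\eta$, and let $A:=\{\|Y\|_\infty<\eta\}$. Then $M_T=M_{T\wedge\tau}$ on $A$, and $\E[M_{T\wedge\tau}^2]\le C(1+N(h))$. Jensen's inequality under $\Prob(\cdot\mid A)$ yields
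\[
\log\E[S_T^{p'}]\ge\log\pi_\eta+J_{p'}(h)-\delta N(h)-C-C\pi_\eta^{-1}\sqrt{1+N(h)} .
\]
Thus $J_{p'}\le2\delta N+C_\delta$ for every $\delta>0$. By \eqref{eq:interp}, $J_p$ is bounded above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:control}]
Let $A_R:=\{\|Y\|_\infty<R\}$. On $A_R$, $\log S_T$ agrees with the log-price stopped when $|Y|$ reaches $R$, which has all exponential moments. Hence $z_R:=\E[S_T^p\1_{A_R}]\in(0,\infty)$, and the measure $\mathrm d\Q:=z_R^{-1}S_T^p\1_{A_R}\dd\Prob$ has finite entropy $p\E^\Q[\log S_T]-\log z_R$. Take $u$ from (F1). Under $\Q$, we have $Y=G+\bK u$ for an admissible pair $(G,u)$, and $\sigma[Y]$ is bounded. The $\Q$-martingale part of $\log S_T$ therefore has mean zero, so $\log z_R=\E^\Q[Q_p(\sigma[Y],u)]$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
Since $Q_p$ is a bounded quadratic form, $|Q_p(z')-Q_p(z)|\le\frac\delta2\|z\|^2+C_\delta\|z'-z\|^2$. Take $z=(\sigma[\bK h],h)$ and $z'=(\sigma[\bK h+g],h-f)$. By \eqref{eq:tame}, $\|z'-z\|^2\le2\varepsilon^2N(h)+C+\|f\|^2$. Both claims follow by choosing $\varepsilon\le1$ small enough.
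\end{proof}

\subsection{The one-factor model and proof of Proposition \ref{prop:theta}}

In \eqref{eq:onefactor}, the second coordinate of the control does not affect $Y$. Maximizing over it, we may use scalar controls in Theorem \ref{thm:variational} and Lemma \ref{lem:control}. From now on, therefore,
\begin{equation}\label{eq:Q}
Q_p(\varsigma,u)=-a\langle\varsigma,u\rangle-\frac b2\|\varsigma\|^2-\frac12\|u\|^2,
\quad a:=p|\rho|,\quad b:=p-p^2(1-\rho^2).
\end{equation}
Note that $b>0$ exactly when $p<p_\rho$. Set $\beta:=b/a^2=1-(1-1/p)/\rho^2$. For continuous $g$ and $v\in L^2(0,T)$, define
\[
\cE_\beta(g,v):=\|v\|^2+2\langle q,v\rangle+\beta\|q\|^2=\|v+q\|^2-(1-\beta)\|q\|^2,
\quad q:=e^{g+K*v}.
\]
For lognormal $\sigma$, with $g_0:=\log(a\nu m)$,
\begin{equation}\label{eq:energy}
Q_p(\sigma[G+\nu K*u],u)=-\frac1{2\nu^2}\cE_\beta(g_0+G,\nu u).
\end{equation}
If $K*v$ is positive somewhere, then $\|e^{g+RK*v}\|$ grows exponentially in $R$. Hence $\inf_v\cE_\beta(g,v)=-\infty$ for $\beta<0$, and
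\begin{equation}\label{eq:trivial}
p^*(T)\le p_\rho\quad\text{for lognormal }\sigma .
\end{equation}
Finally, by Titchmarsh's convolution theorem, the adjoint of $v\mapsto K*v$ is injective on $L^2(0,T)$. So $K*L^2$ is dense in $L^2(0,T)$. Taking primitives, it is also uniformly dense among continuous functions vanishing at $0$.

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Let $\theta(T,g)\in[0,1]$ be the supremum of the $\theta\ge0$ for which $\cE_{1-\theta}(g,\cdot)$ is bounded below on $L^2(0,T)$. We claim that $\theta(\widetilde T,\widetilde g)\le\theta(T,g)$ whenever $T<\widetilde T<T_0$, for all continuous $g$ and $\widetilde g$.

Let $\tau:=\widetilde T-T$ and $\varepsilon>0$. By density, choose $f$ with $|e^{\widetilde g+K*f-g(\cdot-\tau)}-1|\le\varepsilon$ on $[\tau,\widetilde T]$. Given $v\in L^2(0,T)$, extend $v$ and $q=e^{g+K*v}$ by zero to negative times, and set $\widetilde v:=f+v(\cdot-\tau)$ and $\widetilde q:=e^{\widetilde g+K*\widetilde v}$. Then $\|\widetilde q-q(\cdot-\tau)\|_{L^2(0,\widetilde T)}\le\varepsilon\|q\|+C$, with $C$ independent of $v$. A bound $\sqrt\theta\|\widetilde q\|\le\|\widetilde v+\widetilde q\|+C$ in $L^2(0,\widetilde T)$, with $\theta\le1$, therefore implies $(\sqrt\theta-2\varepsilon)\|q\|\le\|v+q\|+C$. This proves the claim.

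It follows that $\theta_K(T):=\theta(T,0)$ is non-increasing, and that $\theta(T,g)=\theta_K(T)$ for every $g$ at its continuity points. Theorem \ref{thm:variational} and \eqref{eq:energy} give the formula.
\end{proof}

\section{Kernels with the classical threshold: Proof of Theorem \ref{thm:criterion}}

Since $(\nu K)_\lambda=\nu K_{\nu\lambda}$, we may take $\nu=1$. Set $P_\lambda:=\lambda K_\lambda$ and $\ell_\lambda(t):=\lambda(1-\int_0^tP_\lambda)$. The definition of $K_\lambda$ gives
\begin{equation}\label{eq:yosida}
P_\lambda*h=\lambda(X-P_\lambda*X)\quad\text{when }X=K*h .
\end{equation}
We need the following variant of the Volterra convexity inequality of \cite[Chapter~18]{GLS} and \cite{BJ}. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:chain}
Under the kernel hypothesis of Theorem \ref{thm:criterion}(i), there are $\omega\in\R$ and $M<\infty$ with the following property. Let $\phi$ be continuous and non-decreasing with $\phi(0)=0$, let $F(x):=\int_0^x\phi$, and let $m\in C^1([0,T];(0,\infty))$. Then, for $h\in L^2(0,T)$ and $X=K*h$,
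\begin{equation}\label{eq:chain}
\int_0^Tm\,\phi(X)h\dd t\ge\omega\int_0^Tm\,X\phi(X)\dd t-M\|(m')^+\|_\infty\int_0^TF(X)\dd t .
\end{equation}
If instead $K\in L^2(0,T)$ satisfies \eqref{eq:cp}, the same holds with $\omega=r(T-)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
\textbf{Proof of (i).}
Apply \eqref{eq:chain} with $\phi=s-s(0)$. Assumption \ref{ass:monotone} gives
\[
0\le F(x)\le x\phi(x)\le\delta s(x)^2+C_\delta+|s(0)x|,
\quad\|s(X)\|\le C(1+\|\sigma[X]\|).
\]
Also $\|X\|_\infty\le\|K\|\|h\|$, and $|\langle\sigma[X]-m\phi(X),h\rangle|\le(\delta\|s(X)\|+C_\delta)\|h\|$. By Young's inequality, for every $\varepsilon>0$,
\[
\langle\sigma[X],h\rangle\ge-\varepsilon N(h)-C_\varepsilon .
\]
For $p<p_\rho$ we have $b>0$, so $J_p$ is bounded above by \eqref{eq:Q}. Theorem \ref{thm:variational} and \eqref{eq:trivial} give (i).

\medskip\noindent\textbf{Proof of (ii).}
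Let $f(t):=\1_{\{K_\lambda(T-t)<0\}}$. The continuous function $K_\lambda*f$ is negative at $T$, so $K_\lambda*f\le-2\gamma<0$ on a non-trivial interval $I\subset[0,T]$. Set $c_0:=\gamma/\|K_\lambda\|$. For $z,R>0$, let $X$ be the maximal continuous solution \cite[Chapter~12]{GLS} of
\[
X=-K_\lambda*(Rf+z^{-1}e^X).
\]
For fixed $z$ and large $R$, there is a time $\tau\le T$ in the interval of existence with $\|e^X\|_{L^2(0,\tau)}=zc_0R$. Otherwise this norm stays below $zc_0R$. Then $X$ is bounded, exists on $[0,T]$, and satisfies $X\ge\gamma R$ on $I$. This gives $|I|^{1/2}e^{\gamma R}\le zc_0R$, which is false for large $R$.

On $[0,\tau]$ we have $X=K*h$ with $h:=-Rf-\lambda X-z^{-1}e^X$. Moreover, since $-xe^x\le1$,
\[
\|h\|_{L^2(0,\tau)}\le C_1R,\quad he^X\le\lambda-z^{-1}e^{2X},
\]
where $C_1$ does not depend on $z$ or $R$. Delay the control so that it ends at $T$: let $\widetilde h(t):=h(t-T+\tau)\1_{\{t>T-\tau\}}$. Write $m_-$ and $m_+$ for the minimum and maximum of $m$. For $p<p_\rho$,
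\[
J_p(\widetilde h)\ge R^2\Bigl(am_-c_0^2z-\frac b2m_+^2c_0^2z^2-\frac{C_1^2}2\Bigr)-C .
\]
With $z=am_-/(bm_+^2)$, the bracket equals $\frac12\bigl(m_-^2c_0^2/(\beta m_+^2)-C_1^2\bigr)$. As $p\uparrow p_\rho$, we have $\beta\downarrow0$, including when $\rho=-1$. So the bracket is positive for all $p<p_\rho$ close enough to $p_\rho$, and then $\sup J_p=\infty$. By \eqref{eq:interp} and Theorem \ref{thm:variational}, $p^*(T)<p_\rho$.
\end{proof}

\begin{remark}\label{rem:BJ}
Under \eqref{eq:cp}, we have $\omega\ge0$. The bound on $xs(x)$ is then used only for the last term of \eqref{eq:chain}. It can be replaced by the compatibility condition of \cite{BJ}: either $m$ is non-increasing, or a primitive of $s$ is bounded by $\delta s^2+C_\delta$ for every $\delta>0$. This gives \cite[Theorem~1]{BJ}.
\end{remark}

\section{Fractional kernels with $H>\frac12$: Proof of Theorem \ref{thm:fractional}}

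Let $K=K_H$ and $\alpha:=H+\frac12$. For $\frac12<H<1$, set
\[
\sn:=\sin(\pi H)\in(0,1),\quad\cs:=-\cos(\pi H)\in(0,1).
\]
The parameter $\beta$ decreases with $p$, and $p=p_{\rho,H}$ corresponds to $\beta=\cs^2$. We write $[g]_\gamma$ for the $\gamma$-H\"older seminorm on $[0,T]$. The theorem rests on two deterministic statements, proved in the subsections below.

\begin{proposition}\label{prop:lower}
Let $\frac12<H<1$ and $\gamma\in(\alpha/2,1)$. There is $C<\infty$ such that
\[
\forall g\in C^\gamma([0,T]),\quad\forall v\in L^2(0,T),\quad
\cE_{\cs^2}(g,v)\ge-C\bigl(1+e^{2g(0)}+[g]_\gamma^4\bigr).
\]
\end{proposition}

\begin{proposition}\label{prop:sharp}
Let $g$ be continuous. Then $\inf_v\cE_\beta(g,v)=-\infty$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\frac12<H<1$ and $\beta<\cs^2$;
\item $H\ge1$ and $\beta<1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:fractional}]
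Proposition \ref{prop:sharp}, \eqref{eq:energy} and Theorem \ref{thm:variational} give $p^*(T)\le p_{\rho,H}$. Since $\E[S_T]\le1$, this settles $H\ge1$.

Let $\frac12<H<1$. Then $\alpha/2<H$, and we fix $\gamma\in(\alpha/2,H)$. The Gaussian process $G$ satisfies $G_0=0$ and $\E|G_t-G_y|^2\le C|t-y|^{2H}$. By Kolmogorov's criterion, $[G]_\gamma$ has all moments. For $p=p_{\rho,H}$, Lemma \ref{lem:control}, \eqref{eq:energy} and Proposition \ref{prop:lower} give
\[
\log\E[S_T^p]\le C\bigl(1+\E[g_0+G]_\gamma^4\bigr)<\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

We use the convention $\widehat f(\xi)=\int e^{-i\xi t}f(t)\dd t$. The subscript $\R$ marks norms and inner products in $L^2(\R)$. The Hilbert transform $\cH f(t)=\frac1\pi\,\mathrm{p.v.}\!\int f(y)(t-y)^{-1}\dd y$ has multiplier $-i\operatorname{sgn}\xi$ and is a skew-adjoint isometry. Let $U$ be the operator with multiplier $(-i\xi)^\alpha/(i\xi)^\alpha=e^{-i\pi\alpha\operatorname{sgn}\xi}$. It maps the causal derivative of order $\alpha$ to the anticipating one. Since $\cos\pi\alpha=-\sn$ and $\sin\pi\alpha=-\cs$, we have $U=-\sn-\cs\cH$. Expanding the square gives, for real $q,v\in L^2(\R)$,
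\begin{equation}\label{eq:square}
\|v\|_\R^2+2\langle q,v\rangle_\R+\cs^2\|q\|_\R^2
=\|v+\cs^2q+\cs\sn\cH q\|_\R^2-2\sn\langle q,Uv\rangle_\R .
\end{equation}
The last term is controlled by a convexity estimate of Stroock--Varopoulos type.

\begin{lemma}\label{lem:anticipating}
Let $1<\alpha<\frac32$. Let $v\in L^1\cap L^\infty(\R)$ vanish on $\R_-$, and let $Z:=K_H*v$, extended by zero to $\R_-$. Let $g:\R\to\R$ be Lipschitz, and suppose that $q:=e^{g+Z}\in L^1\cap L^\infty(\R)$. Then
\[
\langle q,Uv\rangle_\R\le C_\alpha\int_\R q(t)\Omega_g(t)\dd t,
\quad\Omega_g(t):=\int_0^\infty\frac{|g(t+y)-g(t)|^2}{y^{1+\alpha}}\dd y .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The functional $\cE_{\cs^2}$ is continuous on $C([0,T])\times L^2(0,T)$. Piecewise linear interpolation preserves $g(0)$ and increases $[g]_\gamma$ by a factor of at most $3$. We may therefore assume that $g$ is Lipschitz and $v$ is bounded.

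\medskip\noindent\textbf{Step 1: extension to the real line.}
For $t<0$, set $g(t):=g(0)+t$ and $v(t):=0$. For $t>T$, set $g(t):=g(T)$ and $v(t):=-q(t)$, where $q=e^{g+Z}$ and $Z=K_H*v$. This means solving
\[
\forall t\ge T,\quad Z(t)=\int_0^TK_H(t-y)v(y)\dd y-\int_T^tK_H(t-y)e^{g(T)+Z(y)}\dd y .
\]
The solution is global: on bounded intervals it is bounded above by the first term, and hence also bounded below.

We check that $q\in L^1\cap L^\infty(\R)$. If $\int_T^\infty q=\infty$, there is $t_1>T$ with $\int_0^{t_1}v<0$. Then, as $t\to\infty$,
\[
Z(t)\le\int_0^{t_1}K_H(t-y)v(y)\dd y\sim\frac{t^{\alpha-1}}{\Gamma(\alpha)}\int_0^{t_1}v .
\]
Since $\alpha>1$, this makes $q$ integrable, a contradiction. So $q\in L^1(\R)$. Next, $Z'\le K_H'*(|v|\1_{[0,T]})\le L$ for some constant $L\ge0$. Hence $q(t)\le e^L\int_{t-1}^tq$ for $t\ge T+1$, and $q$ is bounded. In particular, $v\in L^1\cap L^\infty(\R)$.

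Let $q_0:=e^{g(0)}$, so that $\|q\|_{L^2(\R_-)}\le q_0$. On $(T,\infty)$, we have $v^2+2qv+\cs^2q^2=-\sn^2q^2\le0$. By \eqref{eq:square},
\begin{equation}\label{eq:extended}
\cE_{\cs^2}(g,v)\ge\|v+\cs^2q+\cs\sn\cH q\|_\R^2-2\sn\langle q,Uv\rangle_\R-q_0^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: the error grows linearly with the mass of $q$.}
Let $\Lambda:=\int_0^Tq$. For $y>0$,
\[
|g(t+y)-g(t)|\le(y\wedge t^-)+[g]_\gamma(y\wedge T)^\gamma,
\]
and the left side vanishes for $t\ge T$. Since $\alpha<2\gamma<2$, we get $\Omega_g(t)\le C((t^-)^{2-\alpha}+[g]_\gamma^2)\1_{\{t<T\}}$. Lemma \ref{lem:anticipating} yields
\[
\langle q,Uv\rangle_\R\le C(1+[g]_\gamma^2)(q_0+\Lambda).
\]

\medskip\noindent\textbf{Step 3: the square grows quadratically with the mass of $q$.}
On $(-1,0)$, the control $v$ vanishes, and positivity of $q$ gives $|\cH(q\1_{\R_+})|\ge\Lambda/(\pi(T+1))$. Also $\|\cH(q\1_{\R_-})\|_\R\le q_0$. Restricting the norm to $(-1,0)$, we find
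\[
\|v+\cs^2q+\cs\sn\cH q\|_\R\ge\frac{\cs\sn}{\pi(T+1)}\Lambda-2q_0 .
\]
Inserting both estimates into \eqref{eq:extended} gives
\[
\cE_{\cs^2}(g,v)\ge c\Lambda^2-5q_0^2-C(1+[g]_\gamma^2)(q_0+\Lambda),
\]
where $c$ and $C$ depend only on $H$, $\gamma$ and $T$. Minimizing over $\Lambda$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anticipating}]
The kernel $K_H'(t)=t^{\alpha-2}/\Gamma(\alpha-1)$ is integrable on $(0,1)$, and bounded and square-integrable on $(1,\infty)$. Hence $Z'=K_H'*v\in L^2\cap L^\infty(\R)$, with Fourier transform $(i\xi)^{1-\alpha}\widehat v$. In particular, $\log q$ is Lipschitz, $q'\in L^1(\R)$ and $\int q'=0$. For Lipschitz $f$ and $y>0$, set
\[
k_f(y):=\int_\R q(t)\bigl(f(t+y)-f(t)-yf'(t)\bigr)\dd t
=\int_0^y\!\!\int_\R\bigl(q(t-z)-q(t)\bigr)f'(t)\dd t\dd z .
\]
Then $k_f(y)=O(y\wedge y^2)$, so $I(f):=\int_0^\infty k_f(y)y^{-1-\alpha}\dd y$ converges absolutely. We examine the three terms of the identity $I(Z)=I(\log q)-I(g)$.

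First, recall that $\Gamma(-\alpha)>0$ and
\[
\int_0^\infty(e^{i\xi y}-1-i\xi y)y^{-1-\alpha}\dd y=\Gamma(-\alpha)(-i\xi)^\alpha .
\]
The integral of the modulus is $C|\xi|^\alpha$. Plancherel's and Fubini's theorems therefore give
\begin{equation}\label{eq:IZ}
I(Z)=\Gamma(-\alpha)\langle q,Uv\rangle_\R .
\end{equation}

Second, let $d(y):=\int_\R(\sqrt{q(t+y)}-\sqrt{q(t)})^2\dd t$. From $\int q'=0$ and $x\log(z/x)\le2\sqrt{xz}-2x$, we get $k_{\log q}(y)\le-d(y)$. Thus
\begin{equation}\label{eq:Ilog}
I(\log q)\le-D,\quad D:=\int_0^\infty d(y)y^{-1-\alpha}\dd y,
\end{equation}
and in particular $D<\infty$.

Third, $(2^\alpha-2)I(g)=\int_0^\infty(k_g(2y)-2k_g(y))y^{-1-\alpha}\dd y$. A translation in $t$ shows that
\[
k_g(2y)-2k_g(y)=\int_\R\bigl(q(t)-q(t+y)\bigr)\bigl(g(t+2y)-g(t+y)\bigr)\dd t .
\]
Factor $q(t)-q(t+y)$ as a difference of squares and apply Young's inequality. We obtain
\begin{align*}
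|k_g(2y)-2k_g(y)|
&\le(2^\alpha-2)d(y)+C\int_\R\bigl(q(t)+q(t+y)\bigr)|g(t+2y)-g(t+y)|^2\dd t\\
&\le(2^\alpha-2)d(y)+C\int_\R q(t)\bigl(|g(t+2y)-g(t)|^2+|g(t+y)-g(t)|^2\bigr)\dd t .
\end{align*}
Hence $|I(g)|\le D+C\int q\,\Omega_g$. Together with \eqref{eq:IZ} and \eqref{eq:Ilog}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

\begin{proof}[Proof of (i)]
Since $\cE_\beta$ increases with $\beta$, we may assume $0<\beta<\cs^2$. Set $t_0:=T/2$. For smooth $w$ with support bounded on the left, let
\[
\mathrm Dw(t):=\frac1{\Gamma(2-\alpha)}\int_{-\infty}^t(t-y)^{1-\alpha}w''(y)\dd y .
\]
If $w$ is supported in $(0,\infty)$, then $w=K_H*\mathrm Dw$. To the right of the support of $w$, two integrations by parts give
\begin{equation}\label{eq:right}
\mathrm Dw(t)=\frac1{\Gamma(-\alpha)}\int(t-y)^{-1-\alpha}w(y)\dd y .
\end{equation}

\medskip\noindent\textbf{Step 1: an almost self-similar profile.}
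We construct $w\in C_c^\infty(0,t_0)$, $w\ge0$, such that $k:=\mathrm Dw$ satisfies
\begin{equation}\label{eq:profile}
\|k\|_{L^2(t_0,T)}^2>\beta\|k\|^2 .
\end{equation}
Take $\varphi\in C_c^\infty(\R)$, non-negative and non-zero. Set $w_0(-x):=x^H\varphi(\log x)$ for $x>0$, and $w_0:=0$ on $\R_+$. Then $w_0(-x)=\frac1{2\pi}\int\widehat\varphi(\xi)x^{H+i\xi}\dd\xi$. For $\operatorname{Re}z=H$ and $x>0$, we have the absolutely convergent beta integrals
\begin{align*}
\frac{z(z-1)}{\Gamma(2-\alpha)}\int_x^\infty(y-x)^{1-\alpha}y^{z-2}\dd y&=A_-(z)x^{z-\alpha},
&A_-(z)&:=\frac{\Gamma(\alpha-z)}{\Gamma(-z)},\\
\frac1{\Gamma(-\alpha)}\int_0^\infty(x+y)^{-1-\alpha}y^z\dd y&=A_+(z)x^{z-\alpha},
&A_+(z)&:=\frac{\Gamma(1+z)\Gamma(\alpha-z)}{\Gamma(-\alpha)\Gamma(1+\alpha)} .
\end{align*}
They also show that $A_\pm$ are continuous and grow at most quadratically on this line. Since $\alpha-H=\frac12$, the definition of $\mathrm D$ and \eqref{eq:right} give
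\[
x^{1/2}\,\mathrm Dw_0(\pm x)=\frac1{2\pi}\int\widehat\varphi(\xi)A_\pm(H+i\xi)x^{i\xi}\dd\xi .
\]
By Plancherel's theorem in the variable $\log x$,
\[
\|\mathrm Dw_0\|_{L^2(\R_\pm)}^2=\frac1{2\pi}\int|\widehat\varphi(\xi)|^2|A_\pm(H+i\xi)|^2\dd\xi .
\]
Replace $\varphi$ by $\varphi(\cdot/n)$ and let $n\to\infty$. By the reflection formula, the ratio of these two quantities tends to
\[
\Bigl|\frac{A_+(H)}{A_-(H)}\Bigr|^2=\frac{\sin^2\pi\alpha}{\sin^2\pi H}=\frac{\cs^2}{\sn^2}.
\]
So we can fix $\varphi$ with $\|\mathrm Dw_0\|_{L^2(\R_+)}^2>\beta\|\mathrm Dw_0\|_\R^2$. By scaling, $w(t):=w_0((t-t_0)/\varepsilon)$ satisfies \eqref{eq:profile} for small $\varepsilon$.

\medskip\noindent\textbf{Step 2: a deep excursion followed by high volatility.}
Let $\chi,\psi\in C^\infty([0,T])$ vanish near $0$, with $\chi<1$ on $[0,t_0)$ and $\chi=1$ on $[t_0,T]$. For $R\ge1$, set
\[
v_R:=\mathrm D(-Rw+\chi\log R+\psi),\quad q_R:=e^{g+K_H*v_R}=R^\chi e^{g+\psi-Rw}.
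\]
As $R\to\infty$, we have $v_R/R\to-k$ in $L^2(0,T)$. By dominated convergence, $q_R/R\to\bar q:=e^{g+\psi}\1_{[t_0,T]}$ in $L^2(0,T)$. Hence
\[
R^{-2}\cE_\beta(g,v_R)\longrightarrow\|k\|^2-2\langle\bar q,k\rangle+\beta\|\bar q\|^2 .
\]
By \eqref{eq:right}, $k$ is continuous and positive on $[t_0,T]$. We can thus choose $\psi$ to make $\bar q$ uniformly close to $k/\beta$ there. The limit is then close to $\|k\|^2-\beta^{-1}\|k\|_{L^2(t_0,T)}^2$, which is negative by \eqref{eq:profile}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $t_0:=T/2$ and $x(t):=t^\alpha(t-t_0)$. Then $x=K_H*f$ for an affine function $f$. The equation $q_R=\exp(g+Rx-K_H*q_R)$ has a continuous solution on $[0,T]$, because $K_H\ge0$ provides an a priori bound. For $v_R:=Rf-q_R$,
\[
\cE_\beta(g,v_R)=R^2\|f\|^2-(1-\beta)\|q_R\|^2 .
\]
It suffices to show that $\|q_R\|/R$ is unbounded as $R\to\infty$.

Otherwise, $q_R/R$ converges weakly in $L^2$ along a subsequence, to some $\bar q$. Since $q_R\le e^g$ on $[0,t_0]$, the limit vanishes there. By compactness of the convolution, $R^{-1}\log q_R\to x-K_H*\bar q$ uniformly. This limit is non-positive, because $\|q_R\|$ does not grow exponentially. Since $H\ge1$, it follows that, as $\delta\downarrow0$,
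\[
t_0^\alpha\delta\le x(t_0+\delta)\le(K_H*\bar q)(t_0+\delta)\le C\delta^H\|\bar q\|_{L^2(t_0,t_0+\delta)}=o(\delta).
\]
This is a contradiction.
\end{proof}

\section{The logarithmic transition at the critical exponent: Proof of Theorem \ref{thm:endpoint}}

Replacing $K$ by $\nu K$ and $\cR$ by $\cR/\nu$, we take $\nu=1$. We write $r_T:=r(T-)$ and extend $K$ by zero after $T$. At $p=p_\rho$, we have $b=0$. Both halves of the proof use the averaged noise
\[
\xi^\delta_t:=\delta^{-1}(B_t-B_{(t-\delta)^+}),\quad K^\delta:=K*(\delta^{-1}\1_{[0,\delta]}).
\]
The stochastic Fubini theorem gives $K*\xi^\delta=K^\delta*\mathrm dB$.

\begin{proof}[Proof of explosion when $\kappa>2r_T$]
Conditioning on $B$ gives $\E[S_T^{p_\rho}]=\E[e^F]$ with $F:=-a\int_0^Tme^Y\dd B$. We apply the Gibbs inequality $\log\E[e^F]\ge\E^\Q[F]-\Ent(\Q)$ and (F2) to the law $\Q$ of $B+\int_0^\cdot(f-\xi^\delta)$, where $f$ is bounded and deterministic. The shifted factor $X=K*f+(K-K^\delta)*\mathrm dB$ is Gaussian. Gaussian integration by parts yields
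\begin{equation}\label{eq:trial}
\log\E[S_T^{p_\rho}]\ge a\int_0^Tm(t)\E[e^{X_t}]\bigl(c_\delta(t)-f(t)\bigr)\dd t-\frac12\|f\|^2-\frac T{2\delta},
\end{equation}
where
\[
c_\delta(t):=\operatorname{Cov}(X_t,\xi_t^\delta)=\frac1\delta\int_0^{t\wedge\delta}K(y)\Bigl(1-\frac{t\wedge\delta-y}\delta\Bigr)\dd y .
\]
Thus $c_\delta\ge0$, and $c_\delta(t)\ge K(\delta)/2$ for $t\ge\delta$. Also $e^{K*f}\le\E[e^X]\le e^{2\|K\|^2}e^{K*f}$.

Choose $\varepsilon>0$ with $(1+\varepsilon)(r_T+2\varepsilon)<\kappa/2$. There are $\eta>0$ and a strictly increasing $x\in C^1([0,T])$ such that $x(0)=0$, $x(T)=1$, and
\[
\cR*x'\le r_T+\varepsilon\quad\text{on }[T-\eta,T].
\]
Indeed, let $\eta<T/3$ be small, and let $x_1\in C^1$ rise monotonically from $0$ to $1$ on $[0,\eta]$ and stay constant afterwards. Then $\cR*x_1'\le r(T-2\eta)$ on $[T-\eta,T]$. It suffices to take $x=(1-\varepsilon')x_1+\varepsilon't/T$ with $\varepsilon'$ small.

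Set $L:=(1+\varepsilon)\log(1/\delta)$ and $f:=L\,\cR*x'$, so that $K*f=Lx$. Along a sequence $\delta\downarrow0$, we have $K(\delta)/2\ge(r_T+2\varepsilon)L$. The right side of \eqref{eq:trial} is then at least
\[
cL\int_{T-\eta}^Te^{Lx(t)}\dd t-CLe^{Lx(T-\eta)}-CL^2-Ce^{L/(1+\varepsilon)} .
\]
The first term is $e^{L(1+o(1))}$ and $x(T-\eta)<1$, so this tends to infinity.
\end{proof}

\begin{proof}[Proof of finiteness when $\kappa<2r_T$]
Let $(G,u)$ be admissible, and write $B$ for the Brownian motion driving $G$. The function $f_0:=\cR*(\log m)'$ is bounded, and $K*f_0=\log(m/m(0))$. Set $v:=u+f_0$ and $X:=G+K*v$. Then $X$ is bounded and $\sigma[G+K*u]=m(0)e^X$. We shall find $c>0$ such that, for every $\eta>0$,
\begin{equation}\label{eq:goal}
\E\int_0^Te^Xv\dd t\ge\E\int_0^T(cX^+-C_\eta)e^X\dd t-\eta\E\|v\|^2-C_\eta,
\end{equation}
with constants independent of the pair. This is enough. Indeed, by \eqref{eq:Q},
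\[
Q_{p_\rho}(m(0)e^X,u)\le-am(0)\int_0^Te^Xv\dd t+C\int_0^Te^X\dd t-\frac14\|v\|^2+C,
\]
and $(C-cx^+)e^x$ is bounded above for every $C$. Lemma \ref{lem:control} then applies.

\medskip\noindent\textbf{Step 1: one time scale for each volatility level.}
Choose $\kappa'>\kappa$ and $\varepsilon\in(0,1)$ with $\mu:=(1+\varepsilon)\kappa'/2<r_T$. Then $K(t)\le\kappa'\log(1/t)+C$ on $(0,1]$. For integers $j\ge1$, let
\[
\delta_j:=e^{-(1+\varepsilon)j},\quad\xi_j:=\xi^{\delta_j},\quad
\phi_j(x):=\int_{-\infty}^xe^y(1-|y-j|)^+\dd y .
\]
The functions $\phi_j$ and $\phi_j'$ are bounded, are $Ce^j$-Lipschitz, and vanish on $(-\infty,j-1]$. Summing the hat functions gives
\begin{equation}\label{eq:sums}
\begin{gathered}
0\le e^x-\sum_j\phi_j(x)\le e,\quad\sum_j\phi_j'(x)\le e^x,\\
\sum_jj\phi_j'(x)=x^+e^x,\quad\sum_j(j-1)\phi_j(x)\ge(x^+-2)e^x .
\end{gathered}
\end{equation}
Define
\[
g_j:=(K-K^{\delta_j})*\mathrm dB,\quad X_j:=X-g_j=K*(v+\xi_j),\quad
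V_j(t):=\int_{(t-\delta_j)^+}^tK(t-y)v_y\dd y,
\]
and $\widetilde X_j:=X_j-V_j$. Lemma \ref{lem:chain}, with weight $1$, gives the pathwise bound
\[
\int_0^T\phi_j(X_j)(v+\xi_j)\dd t\ge r_T(j-1)\int_0^T\phi_j(X_j)\dd t .
\]
Given the past up to time $(t-\delta_j)^+$, the pair $(\widetilde X_j(t),\xi_j(t))$ is Gaussian and $\xi_j(t)$ is centred. Their conditional covariance is
\[
\delta_j^{-2}\int_0^{t\wedge\delta_j}\!\!\int_0^yK(z)\dd z\dd y\le\mu j+C .
\]
Hence $\E[\phi_j(\widetilde X_j)\xi_j]\le(\mu j+C)\E[\phi_j'(\widetilde X_j)]$ at each time. Now write
\[
\phi_j(X)v=\phi_j(X_j)(v+\xi_j)-\phi_j(\widetilde X_j)\xi_j+\bigl(\phi_j(X)-\phi_j(X_j)\bigr)v-\bigl(\phi_j(X_j)-\phi_j(\widetilde X_j)\bigr)\xi_j .
\]
The two preceding inequalities and the Lipschitz bounds give
\begin{equation}\label{eq:level}
\E\int_0^T\phi_j(X)v\dd t\ge\E\int_0^T\bigl(r_T(j-1)\phi_j(X)-(\mu j+C)\phi_j'(X)-\Delta_j\bigr)\dd t,
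\end{equation}
where
\[
\Delta_j:=Ce^j\bigl(|g_j|(|v|+j)+|V_j|(|\xi_j|+j)\bigr)\1_{\{X+|g_j|+|V_j|>j-1\}} .
\]

\medskip\noindent\textbf{Step 2: summing the errors.}
We have $\|K-K^\delta\|_{L^2(0,2\delta)}\le2\|K\|_{L^2(0,2\delta)}$. For $t\ge2\delta$, monotonicity gives
\[
0\le K^\delta(t)-K(t)\le K(t-\delta)-K(t)\le K(\delta),
\]
so $\|K-K^\delta\|_{L^2(2\delta,\infty)}^2\le\delta K(\delta)^2$. Therefore $\E[g_j(t)^2]\le Cj^2\delta_j$. Since $g_j$ and $\xi_j$ are Gaussian, each moment of
\[
\zeta_t:=1+\sup_{j\ge1}e^{-\varepsilon j/4}\bigl(\delta_j^{-1/2}|g_j(t)|+\delta_j^{1/2}|\xi_j(t)|\bigr)
\]
is bounded uniformly in $t$.

Let $w_t:=1+\sup_{y>0}y^{-1}\int_{(t-y)^+}^t|v|$. Then $|v|\le w$ a.e., and the Hardy--Littlewood maximal inequality gives $\|w\|^2\le C(1+\|v\|^2)$. Since $K$ is non-increasing, $|V_j|\le w\int_0^{\delta_j}K\le Cj\delta_jw$. With $\gamma:=\frac12-\frac\varepsilon8$, we deduce
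\[
|g_j|\le\zeta e^{-j/2},\quad|V_j|\le Cwe^{-j},\quad\Delta_j\le Ce^{\gamma j}\zeta w .
\]
If $\Delta_j\ne0$, then $j<X+3$, or $|g_j|>1$, or $|V_j|>1$. The last two cases force $e^{j/2}<\zeta$ and $e^j<Cw$, respectively. We sum the geometric series and apply Young's inequality, using $\gamma<\frac12$. For some $n=n(\varepsilon)$ and every $\eta>0$,
\[
\sum_j\Delta_j\le C\zeta w\bigl(e^{\gamma X}+\zeta+w^{1/2}\bigr)\le\eta w^2+e^X+C_\eta\zeta^n .
\]
Summing \eqref{eq:level} over $j$ and using \eqref{eq:sums} proves \eqref{eq:goal} with $c=r_T-\mu$.
\end{proof}

\section{Conclusion}

The critical exponent of a Gaussian Volterra volatility model is determined by its Cameron--Martin paths. In the lognormal model, the classical value $(1-\rho^2)^{-1}$ holds at all maturities exactly when every kernel $K_\lambda$ is non-negative. Together with \cite{Gas,BJ}, Theorem \ref{thm:fractional} gives the finite positive moments of the fractional Bergomi model for every Hurst index and every negative correlation. Two questions are left open: the equality case of Theorem \ref{thm:endpoint}, and the explicit solution of the variational problem for multi-factor Bergomi models.

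\appendix
\section{A chain rule for kernels with non-negative resolvents}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
In both cases, $P_\lambda\ge0$. We first find $\omega$ and $M$ such that
\begin{equation}\label{eq:mass}
\liminf_{\lambda\to\infty}\ell_\lambda(T)\ge\omega,\quad
\sup_{\lambda>0}\lambda\int_0^TyP_\lambda(y)\dd y\le M .
\end{equation}

\medskip\noindent\textbf{Step 1: the bounds under the hypothesis of Theorem \ref{thm:criterion}(i).}
Letting $\lambda\downarrow0$ shows that $K\ge0$. Thus $\overline K:=K*1$ and $W:=K*\overline K$ are non-decreasing and positive on $(0,T_0)$, and $W'=K*K$ is continuous. By \eqref{eq:yosida}, $P_\lambda*\overline K\le\overline K$ and $P_\lambda*W\le W$. Fix $T<t_1<t_2<T_0$. The first inequality at $t_2$ gives
\[
\int_0^{t_1}P_\lambda\le\frac{\overline K(t_2)}{\overline K(t_2-t_1)} .
\]
Multiplication by $t$ is a derivation for convolution. Hence $(t_1-t)W(t)=(K*f)(t)$, where $f:=t_1\overline K-2(tK)*1-K*t$ is continuous. Evaluating \eqref{eq:yosida} at $t_1$ with $h=f$, we get
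\[
\lambda\int_0^{t_1}yP_\lambda(y)W(t_1-y)\dd y=-(P_\lambda*f)(t_1)\le C .
\]
Since $W(t_1-y)\ge W(t_1-T)>0$ for $y\le T$, this proves the second bound in \eqref{eq:mass}. For the first, write
\[
W(T)\ge(P_\lambda*W)(T)\ge W(T)\int_0^TP_\lambda-\|W'\|_{L^\infty(0,T)}\int_0^TyP_\lambda(y)\dd y .
\]
It follows that $\ell_\lambda(T)\ge-M\|W'\|_{L^\infty(0,T)}/W(T)$.

\medskip\noindent\textbf{Step 2: the bounds under \eqref{eq:cp}.}
Convolving $K_\lambda=K-K*P_\lambda$ with $\cR$ gives $\ell_\lambda=\cR*P_\lambda\ge r(T-)(1-\ell_\lambda/\lambda)$ a.e. By continuity, $\ell_\lambda(T)\ge r(T-)/(1+r(T-)/\lambda)\ge0$, so we may take $\omega=r(T-)$. In particular $\int_0^TP_\lambda\le1$, and
\[
\lambda\int_0^TyP_\lambda(y)\dd y=\int_0^T\bigl(\ell_\lambda(t)-\ell_\lambda(T)\bigr)\dd t\le\int_0^T\cR*P_\lambda\le\cR([0,T]).
\]
Note also that \eqref{eq:cp} prevents $K$ from vanishing near $0$.

\medskip\noindent\textbf{Step 3: the inequality.}
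By \eqref{eq:yosida} and the convexity of $F$,
\begin{align*}
\phi(X_t)(P_\lambda*h)(t)
&=\ell_\lambda(t)X_t\phi(X_t)+\lambda\int_0^tP_\lambda(y)\phi(X_t)(X_t-X_{t-y})\dd y\\
&\ge\ell_\lambda(t)\bigl(X_t\phi(X_t)-F(X_t)\bigr)+\lambda\bigl(F(X)-P_\lambda*F(X)\bigr)(t).
\end{align*}
Multiply by $m$ and integrate. By Fubini's theorem and \eqref{eq:mass}, the last term contributes
\[
\int_0^TF(X_t)\,\lambda\Bigl(m(t)-\int_0^{T-t}P_\lambda(y)m(t+y)\dd y\Bigr)\dd t
\ge\int_0^TF(X_t)\bigl(m(t)\ell_\lambda(T-t)-M\|(m')^+\|_\infty\bigr)\dd t .
\]
Since $0\le F(x)\le x\phi(x)$ and $\ell_\lambda$ is non-increasing, we obtain \eqref{eq:chain} with $P_\lambda*h$ in place of $h$ on the left and $\ell_\lambda(T)$ in place of $\omega$.

It remains to show that $P_\lambda*h\to h$ in $L^2(0,T)$ as $\lambda\to\infty$. By \eqref{eq:mass}, these convolution operators are uniformly bounded for large $\lambda$. For $h=K*f$, \eqref{eq:yosida} gives $h-P_\lambda*h=\lambda^{-1}P_\lambda*f\to0$. The general case follows because $K*L^2$ is dense in $L^2(0,T)$.
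\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} E.~Abi Jaber, P.~Gassiat and D.~Sotnikov, Martingale property and moment explosions in signature volatility models, arXiv:2503.17103, 2025.
\bibitem{BG} N.~Barashkov and M.~Gubinelli, A variational method for $\Phi^4_3$, \emph{Duke Math. J.} 169 (2020).
\bibitem{BFG} C.~Bayer, P.~Friz and J.~Gatheral, Pricing under rough volatility, \emph{Quant. Finance} 16 (2016).
\bibitem{BD} M.~Bou\'e and P.~Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).
\bibitem{BJ} A.~Bourdon and T.~Jeannin, Moments and boundary attainment in Volterra volatility models: Bergomi and rough Heston, arXiv:2606.07482, 2026.
\bibitem{CN} Ph.~Cl\'ement and J.~A.~Nohel, Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels, \emph{SIAM J. Math. Anal.} 12 (1981).
\bibitem{CR} F.~Comte and E.~Renault, Long memory in continuous-time stochastic volatility models, \emph{Math. Finance} 8 (1998).
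\bibitem{Gas} P.~Gassiat, On the martingale property in the rough Bergomi model, \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.
\bibitem{Gul} A.~Gulisashvili, Gaussian stochastic volatility models: scaling regimes, large deviations, and moment explosions, \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{GJJ} J.~Guyon, T.~Jeannin and B.~Jourdain, The martingale property in Volterra volatility models, arXiv:2610.32684, 2026.
\bibitem{Jou} B.~Jourdain, Loss of martingality in asset price models with lognormal stochastic volatility, CERMICS preprint, 2004.
\bibitem{Led} M.~Ledoux, Isoperimetry and Gaussian analysis, in \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1648, Springer, 1996.
\bibitem{Lee} R.~W.~Lee, The moment formula for implied volatility at extreme strikes, \emph{Math. Finance} 14 (2004).
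\bibitem{Leh} J.~Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\bibitem{LM} P.-L.~Lions and M.~Musiela, Correlations and bounds for stochastic volatility models, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007).
\end{thebibliography}
\end{document}
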